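\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Convergence of the Hermite--Galerkin method]{A short proof of convergence of the Hermite--Galerkin method for kinetic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

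\begin{abstract}
We give a short proof of the convergence theorem of Avelin, Hou and Nystr\"om for Hermite--Galerkin approximations of the kinetic Fokker--Planck equation on $(0,T)\times\T^d\times\R^d$. One energy inequality yields existence, uniform regularity and the error estimate, under weaker hypotheses and with a better rate in low-order norms. The original statement overestimates the control of higher time derivatives. We prove a corrected form at all orders, recover each original assertion at every order where it is true, and give counterexamples at the other orders.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

After division by the Gibbs density $e^{-|v|^2/2-U(x)}$, the kinetic Fokker--Planck equation with potential $U$ leads to the Cauchy problem
\begin{equation}\label{ivp}
  \partial_t u=\cL u+f\quad\text{in }(0,T)\times\T^d\times\R^d,\qquad u(0)=g,
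\end{equation}
where
\[
  \cL=\Delta_v-v\cdot\nabla_v-v\cdot\nabla_x+\nabla_xU\cdot\nabla_v .
\]
Throughout, $0<T<\infty$, $U\in C^\infty(\T^d)$ and $\T^d=(\R/2\pi\Z)^d$. Another fixed period only changes the constants. Expanding in Hermite polynomials of $v$ and discarding the degrees above $m$ gives an approximation $u_m$. Avelin, Hou and Nystr\"om \cite[Theorem 1]{AHN} estimate $u_m$ and $u-u_m$ in Sobolev norms, in terms of the data alone. Our aim is a simpler proof of that theorem. Parts of its statement are false as printed, so we also determine which parts hold. We do not treat the whole-space problem of \cite[Theorem 2]{AHN}.

The method goes back to Grad \cite{Grad} and Brinkman \cite{Bri}; see also Risken \cite{Ris}. The truncated system was studied by Meyer and Schr\"oter \cite{MS}, and hypocoercivity in the Hermite basis by Blaustein and Filbet \cite{BF}. Fok, Guo and Tang \cite{FGT} proved spectral accuracy in one dimension. Roussel and Stoltz \cite{RS} analysed Fourier--Hermite approximations of the stationary equation. For bounded collision operators, Sarna, Giesselmann and Torrilhon \cite{SGT} obtained $L^2$ rates in terms of the regularity of the exact solution. The weak solutions used here are those of Albritton, Armstrong, Mourrat and Novack \cite{AAMN}, who established their existence and uniqueness on the torus. We are not aware of a later proof or correction of \cite[Theorem 1]{AHN}.

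\subsection{Function spaces and weak solutions}
Let $\mathrm d\mu=e^{-|v|^2/2}\ud v$ and $\mathrm d\eta=e^{-U}\ud x$. The norms of \cite{AHN} are
\[
  \norm{w}_{H^k_{x,v}}^2=\sum_{j+l\le k}\norm{\nabla_x^j\nabla_v^{2l}w}^2_{L^2_\eta(L^2_\mu)},\qquad
  \norm{w}_{H^k_{t,x,v}}^2=\sum_{i=0}^k\norm{\partial_t^iw}^2_{L^2(0,T;H^{k-i}_{x,v})}.
\]
The normalized Hermite polynomials $\Psi_\alpha$ form an orthonormal basis of $L^2_\mu$, and the operator $N=-\Delta_v+v\cdot\nabla_v$ satisfies $N\Psi_\alpha=|\alpha|\Psi_\alpha$. Put $A=(1+N)^{1/2}$, so that $H^{\pm1}_\mu$ has the norm $\norm{A^{\pm1}\cdot}_{L^2_\mu}$. We also use the Hilbert space $X^k$ with norm
\[
  \norm{w}_{X^k}^2=\sum_{i=0}^k\norm{\partial_t^iA^{1-i}w}^2_{L^2(0,T;H^{k-i}_{x,v})}.
\]
Compared with $H^k_{t,x,v}$, the term $i=0$ is stronger, the term $i=1$ is the same, and the terms $i\ge2$ are weaker.

Let $P_m$ be the orthogonal projection onto the Hermite degrees $|\alpha|\le m$, and let $P_\infty=I$. The Galerkin problem is
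\begin{equation}\label{gal}
  \partial_tu_m=P_m(\cL u_m+f),\qquad u_m(0)=P_mg .
\end{equation}
It forces $u_m=P_mu_m$. Written for the coefficients of $u_m=\sum_{|\alpha|\le m}c_m^\alpha(t,x)\Psi_\alpha(v)$, it is the truncated Brinkman hierarchy of \cite[Section 3]{AHN}. For $m=\infty$ it is \eqref{ivp}, and we write $u=u_\infty$.

\begin{definition}\label{def}
Let $0\le m\le\infty$, and let $g$ and $f$ be square integrable. A weak solution of \eqref{gal} is a function $u_m\in L^2(0,T;L^2_\eta(H^1_\mu))$ that satisfies \eqref{gal} as an absolutely continuous curve in $H^{-1}(\T^d;H^{-1}_\mu)$.
\end{definition}

This makes sense because $\cL$ is bounded from $L^2_\eta(H^1_\mu)$ to $H^{-1}(\T^d;H^{-1}_\mu)$. For $m=\infty$ it is equivalent to \cite[Definition 1.1]{AHN}. That definition also asks that $(\partial_t+v\cdot\nabla_x-\nabla_xU\cdot\nabla_v)u$ lie in $L^2(0,T;L^2_\eta(H^{-1}_\mu))$, which is automatic since this expression equals $f-Nu$.

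\subsection{Statement of main results}
Fix an integer $k\ge2$. We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$, $T$, $k$ and $\norm{\nabla_x^2U}_\infty,\dots,\norm{\nabla_x^{k+1}U}_\infty$. Set
\[
  \cD_k=\norm{g}_{H^k_{x,v}}+\norm{f}_{H^k_{t,x,v}},\qquad \sigma(l)=\tfrac12\max\{l-1,0\}.
\]

\begin{theorem}\label{main}
Assume that $\cD_k<\infty$. For each $0\le m\le\infty$, problem \eqref{gal} has a unique weak solution, and
\begin{equation}\label{bound}
  \norm{u_m}_{X^k}\lesssim\cD_k .
\end{equation}
As $m\to\infty$, the whole sequence $u_m$ converges weakly to $u$ in $X^k$. For finite $m$ and integers $0\le l<k$,
\begin{align}
  \norm{u_m}_{H^k_{t,x,v}}&\lesssim(1+m)^{\sigma(k)}\,\cD_k,\label{boundH}\\
  \norm{u-u_m}_{X^l}&\lesssim(1+m)^{-(k-l)}\,\cD_k,\label{errX}\\
  \norm{u-u_m}_{H^l_{t,x,v}}&\lesssim(1+m)^{-(k-l-\sigma(l))}\,\cD_k
  \qquad\text{if }\sigma(l)\le k-l.\label{errH}
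\end{align}
\end{theorem}

For comparison, \cite[Theorem 1]{AHN} assumes $\cD_k<\infty$ together with
\begin{equation}\label{extra}
  \nabla_x^{k+1}g\in L^2_\eta(L^2_\mu),\qquad
  \partial_t^i\nabla_x^jf\in L^2(0,T;L^2_\eta(L^2_\mu))\quad(i+j=k+1),
\end{equation}
and makes four assertions.
\begin{enumerate}
\item[(A)] For finite $m$, problem \eqref{gal} has a unique solution in $H^k_{t,x,v}$, and \eqref{ivp} has a unique weak solution $u$.
\item[(B)] $\norm{u_m}_{H^k_{t,x,v}}\lesssim\cD_k$.
\item[(C)] $u\in H^k_{t,x,v}$, and a subsequence of $(u_m)$ converges weakly to $u$ in that space.
\item[(D)] $\norm{u-u_m}_{H^l_{t,x,v}}\lesssim(1+m)^{-(k-l-3/2)}\cD_k$ for $0\le l\le k-2$.
\end{enumerate}
If the solutions in (B)--(D) are measured in $X^k$ and $X^l$, Theorem \ref{main} gives all four assertions, without \eqref{extra} and with a rate better by the factor $(1+m)^{-3/2}$. The next two results settle them in the original norms.

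\begin{corollary}\label{cor}
Assume $\cD_k<\infty$. Then \textup{(A)} holds, \textup{(B)} holds for the terms of the norm with at most one time derivative, and \textup{(D)} holds for $l\le4$. Under \eqref{extra}, \textup{(C)} holds for $k=2$.
\end{corollary}

\begin{theorem}\label{sharp}
Let $U=0$ and $f=0$. For initial data satisfying $\cD_k<\infty$ and \eqref{extra}, assertion \textup{(B)} is false in general for every $k\ge2$, \textup{(C)} for every $k\ge3$, and \textup{(D)} whenever $5\le l\le k-2$. The exponent in \eqref{boundH} is optimal, and so is the exponent in \eqref{errH} when $l\ge1$.
\end{theorem}

\begin{remark}
In the scale $H^k_{x,v}$ the operator $v\cdot\nabla_x$ has order $3/2$, whereas $H^k_{t,x,v}$ assigns order $1$ to $\partial_t$. The last paragraph of the proof of \cite[Proposition 4.3]{AHN} uses $\partial_t^iu_m(0)$ as a datum in $H^{k-i}_{x,v}$, but its norm there is not controlled by $\cD_k$ uniformly in $m$. Separately, the sharpness remark \cite[Remark 5.1]{AHN} concerns a residual rather than $u-u_m$, so it does not conflict with the better rates in \eqref{errH} for $l\le3$.
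\end{remark}

\subsection{Outline of the proofs}
The proof in \cite{AHN} constructs $u_m$ by vanishing viscosity, using a fixed point argument, parabolic regularity and an induction with $m$-dependent constants. A second, coupled family of inequalities for mixed derivatives then addresses uniformity in $m$. We keep one idea from \cite[Lemma 4.4]{AHN}: commuting a Hermite weight with the transport term leaves a remainder that the dissipation can absorb.

We work with the flat measure $\mathrm dx$ and the single weight $\Lambda=1+\sqrt{-\Delta_x}+N$. Measuring regularity by powers of one operator is familiar from hypoelliptic theory \cite{HN}. Our $\Lambda$ is diagonal in the Fourier--Hermite basis, and $v\cdot\nabla_x$ shifts its eigenvalues by $\pm1$. This gives one energy inequality for all orders and all truncations, so that $u_m$ and $u$ both arise directly from ordinary differential equations.

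The same inequality controls the error. We use the standard splitting into an approximation error and a stability term, as in \cite{SGT,AHN}, but replace $P_mu$ by a de la Vall\'ee Poussin mean of $u$. It is well known that tapered cutoffs have better commutators than sharp ones; see \cite{DM} for their use in filtered Fourier schemes. Here the cutoff enters only the proof, and the scheme is unchanged.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects the operator bounds, and Section \ref{sec:energy} contains the energy estimate. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}. Section \ref{sec:sharp} gives the counterexamples and is not used elsewhere.

\section{Preliminaries}\label{sec:pre}

Adding a constant to $U$ affects none of the statements, so we assume $U(0)=0$. Since $\nabla_xU$ has mean zero, $\norm{U}_\infty+\norm{\nabla_xU}_\infty\le C(d)\norm{\nabla_x^2U}_\infty$. We may therefore replace $\eta$ by Lebesgue measure in every norm. From now on $\norm{\cdot}$, $(\cdot,\cdot)$ and adjoints refer to the complex space $H=L^2(\mathrm dx\ud\mu)$, and $\norm{\cdot}_{L^p}$ is the norm of $L^p(0,T;H)$.

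\subsection{The Fourier--Hermite basis}
The functions $(2\pi)^{-d/2}e^{\mathrm i\xi\cdot x}\Psi_\alpha(v)$, with $\xi\in\Z^d$, form an orthonormal basis of $H$. In it $N$, $A$ and $\Lambda$ are diagonal, with eigenvalues $n=|\alpha|$, $(1+n)^{1/2}$ and $1+|\xi|+n$. In particular $1\le A^2\le\Lambda$. With $\partial_{v_j}^*=v_j-\partial_{v_j}$, the Hermite recurrences read
\begin{equation}\label{ladder}
  \partial_{v_j}\Psi_\alpha=\sqrt{\alpha_j}\,\Psi_{\alpha-\mathbf e_j},\qquad
  \partial_{v_j}^*\Psi_\alpha=\sqrt{\alpha_j+1}\,\Psi_{\alpha+\mathbf e_j}.
\end{equation}
Hence $\norm{\nabla_x^j\nabla_v^{2l}w}^2$ is the sum of the squared moduli of the coefficients of $w$, with weights $|\xi|^{2j}n(n-1)\cdots(n-2l+1)$. The sum of these weights over $j+l\le s$ is comparable to $(1+|\xi|+n)^{2s}$; for the lower bound, keep only $(j,l)=(0,0),(s,0),(0,s)$. For integers $0\le s\le k$ we thus use the equivalent norms
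\[
  \norm{w}_{H^s_{x,v}}=\norm{\Lambda^sw},\qquad
  \norm{w}_{X^s}^2=\sum_{i=0}^s\norm{A^{1-i}\Lambda^{s-i}\partial_t^iw}_{L^2}^2 .
\]
Comparing weights term by term gives
\begin{equation}\label{compare}
  \norm{A^{-1}w}_{X^s}\lesssim\norm{w}_{H^s_{t,x,v}}\lesssim\norm{A^{2\sigma(s)}w}_{X^s},
  \qquad \norm{\Lambda^{k-s}w}_{X^s}\le\norm{w}_{X^k}.
\end{equation}

\subsection{Operator bounds}
Let $S=\nabla_v\cdot\nabla_x$ and $B=\nabla_xU\cdot\nabla_v$. Then $S^*=-\nabla_v^*\cdot\nabla_x$, so $v\cdot\nabla_x=S-S^*$ and
\[
  \cL=-N-S+S^*+B .
\]
The operators $S$ and $B$ lower the Hermite degree by one, and $S^*$ raises it by one. Both $S$ and $S^*$ preserve $\xi$.

\begin{lemma}\label{ops}
For integers $0\le s\le k$ and $|r|\le k$,
\begin{gather*}
  \norm{A^r\Lambda^sSw}+\norm{A^r\Lambda^sS^*w}\lesssim\norm{A^{r+1}\Lambda^{s+1}w},\\
  \norm{A^r\Lambda^sBw}\lesssim\norm{A^{r+1}\Lambda^sw}.
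\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{ladder}, $\partial_{v_j}$ and $\partial_{v_j}^*$ are weighted shifts of the basis, with weights at most $(1+n)^{1/2}$. The shifts change the eigenvalues of $A$ and $\Lambda$ by a factor between $1/2$ and $2$. So each of these operators costs one power of $A$. The operator $\partial_{x_j}$ is diagonal and costs one power of $\Lambda$. Multiplication by $\partial_{x_j}U$ commutes with $A$, and is bounded on $H^s_{x,v}$ by the Leibniz rule.
\end{proof}

\section{A uniform energy estimate}\label{sec:energy}

In this section $s$ is an integer with $0\le s\le k$.

\begin{lemma}\label{garding}
Let $w$ be a finite combination of basis functions and let $z=\Lambda^sw$. Then, with $C\lesssim1$,
\[
  \re(\Lambda^s\cL w,z)\le-\tfrac12\norm{Az}^2+C\norm{z}^2 .
\]
\end{lemma}

\begin{proof}
Since $\Lambda S=S(\Lambda-1)$ and $\Lambda S^*=S^*(\Lambda+1)$, we have $\Lambda^s\cL w=-Nz-(S-S^*)z+E$, where
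\[
  E=S\bigl(\Lambda^s-(\Lambda-1)^s\bigr)w+S^*\bigl((\Lambda+1)^s-\Lambda^s\bigr)w+\Lambda^sBw .
\]
As $|(\lambda\pm1)^s-\lambda^s|\le2^s\lambda^{s-1}$ for $\lambda\ge1$, Lemma \ref{ops} gives $\norm{E}\lesssim\norm{Az}$. The operator $S-S^*$ is skew-symmetric, so
\[
  \re(\Lambda^s\cL w,z)\le-\norm{Az}^2+\norm{z}^2+C\norm{Az}\norm{z}.
\]
Now use Young's inequality.
\end{proof}

\begin{proposition}\label{stab}
Let $0\le m\le\infty$, $g\in H^s_{x,v}$ and $A^{-1}f\in X^s$. Then \eqref{gal} has a unique weak solution, and
\[
  \norm{\Lambda^su_m}_{L^\infty}+\norm{u_m}_{X^s}\lesssim\norm{\Lambda^sg}+\norm{A^{-1}f}_{X^s}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: existence.} For a positive integer $R$, let $\Pi_R$ be the projection onto the frequencies $|\xi|\le R$, and let $Q=\Pi_RP_{\min\{m,R\}}$. This orthogonal projection has finite rank and commutes with $\Lambda$. Solve the linear ordinary differential equation
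\[
  w'=Q(\cL w+f),\qquad w(0)=Qg .
\]
By Lemma \ref{garding}, $z=\Lambda^sw$ satisfies
\[
  \frac{\mathrm d}{\mathrm dt}\norm{z}^2+\norm{Az}^2\le C\norm{z}^2+\norm{\Lambda^sf}^2 .
\]
Gr\"onwall's inequality gives, uniformly in $R$ and $m$,
\begin{equation}\label{energy}
  \norm{\Lambda^sw}_{L^\infty}+\norm{A\Lambda^sw}_{L^2}\lesssim\norm{\Lambda^sg}+\norm{\Lambda^sf}_{L^2}.
\end{equation}
Let $u_m$ be a weak limit along a sequence $R\to\infty$. It also satisfies \eqref{energy}. For each basis function $e$ we have $Qe=P_me$ once $R$ is large, and then
\[
  (w(t),e)=(g,P_me)+\int_0^t(\cL w+f,P_me)\ud\tau .
\]
This identity passes to the weak limit. The basis spans a dense subspace of $H^1(\T^d;H^1_\mu)$, so $u_m$ is a weak solution.

\emph{Step 2: time derivatives.} For $0\le i<s$, the equation gives $\partial_t^{i+1}u_m=P_m(\cL\partial_t^iu_m+\partial_t^if)$ as distributions in $t$. By Lemma \ref{ops} and $N\le A\Lambda$,
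\[
  \norm{A^{-i}\Lambda^{s-i-1}\partial_t^{i+1}u_m}_{L^2}
  \lesssim\norm{A^{1-i}\Lambda^{s-i}\partial_t^iu_m}_{L^2}+\norm{A^{-i}\Lambda^{s-i}\partial_t^if}_{L^2}.
\]
So each term of $\norm{u_m}_{X^s}$ is controlled by the preceding one and $\norm{A^{-1}f}_{X^s}$. The first term is controlled by \eqref{energy}.

\emph{Step 3: uniqueness.} We use the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Tem}: if $V\subset H\subset V'$ is a Hilbert triple, $y\in L^2(0,T;V)$ and $y'\in L^2(0,T;V')$, then $y\in C([0,T];H)$ and $(\norm{y}^2)'=2\re\langle y',y\rangle$. Let $w$ be a weak solution with zero data. The lemma applies to $y=\Pi_Rw$ with $V=L^2(\T^d;H^1_\mu)$, since $y$ has finitely many frequencies. The skew-symmetric term $v\cdot\nabla_x$ drops out, leaving
\[
  \tfrac12\norm{\Pi_Rw(t)}^2+\int_0^t\norm{\nabla_v\Pi_Rw}^2\ud\tau=\re\int_0^t(Bw,\Pi_Rw)\ud\tau .
\]
Let $R\to\infty$ and use $|(Bw,w)|\le\norm{\nabla_vw}^2+C\norm{w}^2$. Gr\"onwall's inequality gives $w=0$.
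\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{cor}}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{stab} with $s=k$ and \eqref{compare} give existence, uniqueness and \eqref{bound}. Now let $m$ be finite, and put $M=1+m$ and $q=k-l\ge1$. On the range of $P_m$ we have $A^2\le M$, so \eqref{boundH} follows from \eqref{bound} and \eqref{compare}.

To estimate the error, define
\[
  \chi(n)=\min\bigl\{1,\,2(1-n/M)_+\bigr\},\qquad \Theta=\chi(N),\qquad \delta_\pm=\chi(N\pm1)-\chi(N).
\]
Then $P_m\Theta=\Theta$ and $|\delta_\pm|\le2/M$. The diagonal operators $I-\Theta$ and $\delta_\pm$ vanish on the basis functions with $1+n\le M/2$, and on all the others $2\Lambda/M\ge1$. Therefore
\begin{equation}\label{cut}
  0\le I-\Theta\le(2\Lambda/M)^p\quad\text{for all real }p\ge0,\qquad
  \Lambda|\delta_\pm|\le(2\Lambda/M)^q .
\end{equation}
Apply $\Theta=P_m\Theta$ to \eqref{ivp} and subtract \eqref{gal}. The function $w=\Theta u-u_m$ is a weak solution of
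\[
  \partial_tw=P_m\bigl(\cL w+[\Theta,\cL]u+(\Theta-I)f\bigr),\qquad w(0)=P_m(\Theta-I)g .
\]
Since $B$ and $S$ lower the degree by one and $S^*$ raises it by one,
\[
  [\Theta,\cL]=(B-S)\delta_-+S^*\delta_+ .
\]
We use Proposition \ref{stab} with $s=l$ and Lemma \ref{ops}, followed by \eqref{cut}, \eqref{compare} and \eqref{bound}:
\begin{align*}
  \norm{w}_{X^l}
  &\lesssim\norm{\Lambda^l(I-\Theta)g}+\norm{A^{-1}(I-\Theta)f}_{X^l}+\sum_\pm\norm{\Lambda\delta_\pm u}_{X^l}\\
  &\lesssim M^{-q}\bigl(\norm{\Lambda^kg}+\norm{A^{-1}f}_{X^k}+\norm{u}_{X^k}\bigr)
  \lesssim M^{-q}\cD_k .
\end{align*}
Let $0\le\rho\le q$. By \eqref{cut} with $p=q-\rho$, we have $A^{2\rho}(I-\Theta)\le2^qM^{\rho-q}\Lambda^q$. As $u-u_m=(I-\Theta)u+w$ and $w=P_mw$, it follows that
\[
  \norm{A^{2\rho}(u-u_m)}_{X^l}\lesssim M^{\rho-q}\norm{u}_{X^k}+M^\rho\norm{w}_{X^l}\lesssim M^{\rho-q}\cD_k .
\]
The choice $\rho=0$ is \eqref{errX}, and $\rho=\sigma(l)$ gives \eqref{errH} by \eqref{compare}. Finally, $(u_m)$ is bounded in $X^k$ and converges to $u$ in $X^0$, so it converges weakly in $X^k$. \qed

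\subsection{Proof of Corollary \ref{cor}}
Assertion (A) and the stated part of (B) are contained in Theorem \ref{main}. If $l\le\min\{4,k-2\}$, then $\sigma(l)\le3/2<k-l$, so \eqref{errH} implies (D).

For (C) with $k=2$, it remains to bound $\norm{\partial_t^2u_m}_{L^2}$ uniformly in $m$. Here constants may also depend on $\norm{\nabla_x^4U}_\infty$. Let $\Lambda_x=1+\sqrt{-\Delta_x}$. Lemmas \ref{ops} and \ref{garding} hold for $s\le3$ with $\Lambda_x$ in place of $\Lambda$, by the same proofs, now with $E=\Lambda_x^sBw$. Hence so does \eqref{energy}, and \eqref{extra} makes $\norm{A\Lambda_x^3u_m}_{L^2}$ bounded. Using the equation twice,
\begin{align*}
  \norm{\partial_t^2u_m}_{L^2}&\lesssim\norm{A^2\partial_tu_m}_{L^2}+\norm{A\Lambda_x\partial_tu_m}_{L^2}+\cD_2\\
  &\lesssim\norm{A^2\partial_tu_m}_{L^2}+\norm{A^3\Lambda_xu_m}_{L^2}+\norm{A^2\Lambda_x^2u_m}_{L^2}+\cD_2 .
\end{align*}
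Since $A^2\le\Lambda$, $\Lambda_x\le\Lambda$ and $A^2\Lambda_x^2\le A^4+A\Lambda_x^3$, the right side is at most a constant times $\norm{u_m}_{X^2}+\norm{A\Lambda_x^3u_m}_{L^2}+\cD_2$. \qed

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

Let $U=0$ and $f=0$. Complex data suffice, because the real and imaginary parts solve the equations separately. For integers $1\le\nu\le n$ with $n\ge k$, let $g$ be the basis function with $\xi=\nu\mathbf e_1$ and $\alpha=n\mathbf e_1$. Then $\cD_k\lesssim n^k$ and $\norm{\nabla_x^{k+1}g}=\nu^{k+1}$. We claim that
\begin{equation}\label{lower}
  \norm{\partial_t^iu_m}_{L^2}\gtrsim\nu^in^{\sigma(i)}\qquad(1\le i\le k,\quad n\le m\le\infty).
\end{equation}

Proposition \ref{stab} applies to $g$ at every order, so $u_m$ is smooth in $t$ with values in every $H^s_{x,v}$. Thus $z=\partial_t^iu_m$ solves \eqref{gal} with initial value $h=(P_m\cL)^ig$. This function has frequency $\nu\mathbf e_1$ and Hermite degrees between $n-i$ and $n+i$. Its component of degree $n-i$ is $(-S)^ig$. Hence
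\[
  \norm{h}\ge\nu^i\sqrt{n(n-1)\cdots(n-i+1)}\gtrsim\nu^in^{i/2},\qquad
  \norm{\Lambda h}\le4n\norm{h}.
\]
By Proposition \ref{stab} with $s=0$ and $s=1$,
\[
  -\frac{\mathrm d}{\mathrm dt}\norm{z}^2=2(Nz,z)\le2\norm{\Lambda z}\norm{z}\lesssim n\norm{h}^2 .
\]
So $\norm{z(t)}^2\ge\frac12\norm{h}^2$ for $0\le t\le c/n$, where $c=c(d,T,k)\in(0,T]$. Integrating in $t$ proves \eqref{lower}. We now make three choices of the parameters.

First take $\nu=n=m$ and $i=k$. Then $\norm{u_m}_{H^k_{t,x,v}}\gtrsim m^{\sigma(k)}\cD_k$. So \eqref{boundH} is optimal and (B) fails.

Next take $\nu=n=m+1$. Then $P_mg=0$, so $u_m=0$. Applying \eqref{lower} to $u_\infty$ with $i=l\ge1$ gives
\[
  \norm{u-u_m}_{H^l_{t,x,v}}\gtrsim(1+m)^{-(k-l-\sigma(l))}\cD_k .
\]
So \eqref{errH} is optimal, and (D) fails when $\sigma(l)>3/2$, that is, when $l\ge5$.

Finally let $k\ge3$, and let $G$ be the Banach space with norm $\norm{g}_{H^k_{x,v}}+\norm{\nabla_x^{k+1}g}$. The map $g\mapsto u$ is continuous from $G$ to $L^2(0,T;H)$. If (C) held, the closed graph theorem would make it bounded from $G$ to $H^k_{t,x,v}$. Take $\nu=j^3$ and $n=j^4$ with $j$ large. Then $\norm{g}_G\lesssim j^{4k}+j^{3k+3}\lesssim j^{4k}$, whereas \eqref{lower} gives $\norm{\partial_t^ku}_{L^2}\gtrsim j^{5k-2}$. The ratio tends to infinity with $j$. Hence $u\notin H^k_{t,x,v}$ for some $g\in G$, and (C) fails. \qed

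\end{document}
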